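\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ud}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{Basisness and loss of completeness for the $p,q$-sine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the dilated $p,q$-sine functions are not always a basis. Let $p'=p/(p-1)$. If $p'/q\geq 10^5$, their closed span has infinite codimension in every $L^r(0,1)$, $1<r<\infty$. If $p'/q\leq 25$, they are a Schauder basis of all these spaces. For the Dirichlet eigenfunctions of the one-dimensional $p$-Laplacian we prove incompleteness when $p\leq 1+10^{-5}$ and basisness when $p\geq 1.01$. We also show that basisness never depends on $r$.
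\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $p,q>1$ and write $p'=\frac{p}{p-1}$. Put
\[
 F(y)=\int_0^y\frac{\mathrm{d}x}{(1-x^q)^{1/p}}\quad(0\leq y\leq1)
 \qquad\text{and}\qquad \pi_{p,q}=2F(1).
\]
The function $\sin_{p,q}$ equals $F^{-1}$ on $[0,\pi_{p,q}/2]$. It is continued to $\mb{R}$ so as to be odd about $0$ and even about $\pi_{p,q}/2$. We study the family
\[
 \mc{S}=\{s_n\}_{n=1}^\infty,\qquad s_n(x)=\sin_{p,q}(n\pi_{p,q}x),
\]
in the spaces $L^r\equiv L^r(0,1)$, where $1<r<\infty$ throughout. For $p=q$ its members are the Dirichlet eigenfunctions of the $p$-Laplacian on $(0,1)$.

Let $e_n(x)=\sqrt2\sin(n\pi x)$ and $a_j=\int_0^1s_1e_j$, so that $a_j=0$ for even $j$. Let $M_jf(x)=f(jx)$, where $f$ is extended to be odd and $2$-periodic. Each $M_j$ is an isometry of $L^r$. The \emph{change of coordinates map}
\[
 A=\sum_{j=1}^\infty a_jM_j
\]
sends $e_n$ to $s_n$, so $\mc{S}$ is a Schauder basis whenever $A$ is invertible.

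Binding, Boulton, \v{C}epi\v{c}ka, Dr\'abek and Girg \cite{BBCDG} approached the case $p=q$ through the sufficient condition
\begin{equation}\label{neumann}
 \sum_{j\geq3}|a_j|<a_1,
\end{equation}
and stated basisness for $p\geq\frac{12}{11}$. Their argument was completed by Bushell and Edmunds \cite{BE} and by Boulton and Lord \cite{BL}. The latter reached $p>1.087063$ for all $r$. They also found criteria which go beyond \eqref{neumann} for $r=2$, and which numerically give $p>1.043917$. The best threshold known to us is $p>1.02975$. It is due to Boulton and Melkonian \cite{BM}, it concerns only $r=2$, and it too rests on numerical evaluation of the $a_j$.

For general indices, Edmunds, Gurka and Lang \cite{EGL} proved basisness when $\pi_{p,q}<\frac{16}{\pi^2-8}\approx8.56$, and in particular when $p'/q<\frac{4}{\pi^2-8}\approx2.14$. Further regions of the $(p,q)$-plane are described in \cite{BL}. These works leave open whether $\mc{S}$ is a basis for all $p,q>1$, or at least for all $p=q>1$.

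We answer both questions in the negative, and we enlarge the known range of basisness. For every $r$ we prove that
\begin{align*}
 p'/q\geq10^5\quad&\Rightarrow\quad \overline{\on{Span}\mc{S}}\text{ has infinite codimension in }L^r,\\
 p'/q\leq25\quad\text{or}\quad p=q\geq1.01\quad&\Rightarrow\quad\mc{S}\text{ is a Schauder basis of }L^r.
\end{align*}
Thus, up to the value of the constant, a bound on $p'/q$ is both necessary and sufficient. We do not locate the transition exactly.

Section~\ref{coef} contains estimates on the Fourier coefficients which are uniform in $p$ and $q$. In Section~\ref{symb} we attach a symbol to $A$, following Bohr, Beurling, and Hedenmalm, Lindqvist and Seip \cite{HLS}; see also the survey \cite{Nik}. Theorem~\ref{equiv} shows that $\mc{S}$ is a Schauder basis of $L^r$ exactly when the symbol has no zeros. This condition does not involve $r$.

The main result, Theorem~\ref{incomplete}, is proved in Section~\ref{loss}. When $\pi_{p,q}$ is large, the symbol resembles a smoothed partial sum of the Riemann zeta function. Tur\'an showed that the Riemann hypothesis would follow if the long partial sums had no zeros in $\on{Re}s>1$. Such zeros do exist, by work of Voronin, Montgomery \cite{Mon} and Monach \cite{Mona}; see \cite{PT} for the complete answer. The idea that twisted partial sums can vanish comes from that literature, although none of its results is used below. We construct a zero directly, by rotating the character $n^{i\tau}$ at five small primes.

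The positive statements are Theorem~\ref{general} in Section~\ref{inv} and Theorem~\ref{diagonal} in Section~\ref{equal}. Both come from sieving the first few primes out of the symbol. In Section~\ref{thre} we collect the resulting thresholds.

No numerical integration is needed. The decimal constants below come from finitely many explicit expressions, and those required in Section~\ref{loss} are tabulated in the appendix.

\section{The Fourier coefficients}\label{coef}

Write $\varpi=\pi_{p,q}$ and $N=\varpi/\pi$, and let $\gamma$ be Euler's constant. For $v\geq0$ let $S(v)=\sin_{p,q}(\min\{v,\varpi/2\})$. The derivative $S'=(1-S^q)^{1/p}$ decreases continuously from $1$ to $0$. Hence there is a probability measure $\nu$ on $(0,\varpi/2]$ such that $\nu((v,\infty))=S'(v)$. For odd $n$, two integrations by parts give
\begin{equation}\label{wn}
 w_n:=\frac{n\pi}{2\sqrt2}\,a_n=n\int_0^{\pi/2}S(N\xi)\sin(n\xi)\ud\xi=\frac Nn\int\sin\frac{nv}N\ud\nu(v).
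\end{equation}

\begin{lem}\label{basic}
For all $p,q>1$ the following hold.
\begin{enumerate}
\item $2p'/q\leq\varpi\leq2+2p'/q$.
\item $\int v\ud\nu=1$, $\int(v-x)_+\ud\nu\leq e^{-x}$ for $x\geq0$, and $\int v^b\ud\nu\leq\Gamma(b+1)$ for $b>1$.
\item $|w_n|\leq\min\{1,N/n\}$ and $w_1\geq\max\{2/\pi,\,1-N^{-2}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), integrate over $(0,1)$ the inequalities
\[
 \frac{x^{q-1}}{(1-x^q)^{1/p}}\leq\frac1{(1-x^q)^{1/p}}=(1-x^q)^{1/p'}+\frac{x^q}{(1-x^q)^{1/p}}\leq1+\frac{x^{q-1}}{(1-x^q)^{1/p}}.
\]
Next, $\int(v-x)_+\ud\nu=1-S(x)$. This equals $1$ at $x=0$, and it is at most $e^{-x}$ because $S'\geq1-S$. Integrating against $b(b-1)x^{b-2}\ud x$ completes (2). Part (3) follows from \eqref{wn} and (2), since $|\sin x|\leq\min\{1,|x|\}$, and $\sin x\geq\max\{2x/\pi,\,x-x^3/6\}$ on $[0,\pi/2]$.
\end{proof}

In particular $\sum|a_j|<\infty$, so $A$ is bounded on $L^r$.

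We also need the Mellin transform of $\nu$. From now on $\tau_0=0.48$. For $0\leq\tau\leq\tau_0$ let
\[
 \kappa(\tau)=\frac{\Gamma(1+i\tau)\cosh(\pi\tau/2)}{1-i\tau}\qquad\text{and}\qquad
 K(\tau)=\kappa(\tau)\int v^{1-i\tau}\ud\nu(v).
\]
For a zero-free function of $\tau$ which is positive at $\tau=0$, we always take the continuous argument that vanishes there.

\begin{lem}\label{mellin}
For $0\leq\tau\leq\tau_0$ we have $|\kappa(\tau)|\leq1$ and $e^{-0.56\tau^2}\leq|K(\tau)|\leq1$. Moreover, $\arg K(\tau_0)\geq-0.045$.
\end{lem}
\begin{proof}
Put $x=\pi\tau/2$ and $z=x^2/3\leq0.1895$. Then
\[
 |\Gamma(1+i\tau)\cosh x|^2=x\coth x\in[1+z-z^2/5,\,1+z].
\]
Since $z\leq\tau^2$, we get $|K|\leq|\kappa|\leq1$.

For the lower bounds we compare $F$ with $F_0(y)=-\log(1-y)$. We have $y\leq F(y)\leq F_0(y)$. Also,
\[
 \frac{F'(y)}{F_0'(y)}=\frac{1-y}{1-y^q}\,(1-y^q)^{1/p'}
\]
is decreasing, and hence so is $F/F_0$. Let
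\[
 m=\int_0^1\log F\leq\int_0^1\log F_0=-\gamma,\qquad Y=\log F-m,\qquad Y_0=\log F_0+\gamma.
\]
Both $Y$ and $Y_0-Y$ are increasing and have mean zero on $(0,1)$. Let $\Phi(s)$ be either $s^2$ or $s_-^3=\max\{-s,0\}^3$. By convexity and Chebyshev's integral inequality,
\[
 \int_0^1\big(\Phi(Y_0)-\Phi(Y)\big)\geq\int_0^1\Phi'(Y)(Y_0-Y)\geq0.
\]
Now $\int_0^1Y_0^2=\pi^2/6$, and the set $\{Y_0<-s\}$ has measure at most $e^{-\gamma-s}$. Therefore $\int_0^1Y^2\leq\pi^2/6$ and $\int_0^1Y_-^3\leq6e^{-\gamma}$. It follows that $J=\int_0^1e^{-i\tau Y}$ satisfies
\[
 \on{Re}J\geq1-z\qquad\text{and}\qquad\on{Im}J=\int_0^1(\tau Y-\sin\tau Y)\geq-e^{-\gamma}\tau^3.
\]
Since $\int v^{1-i\tau}\ud\nu=(1-i\tau)\int_0^1F^{-i\tau}$, we have $K=\Gamma(1+i\tau)\cosh(x)e^{-i\tau m}J$. Thus
\[
 \log|K|\geq\tfrac12(z-0.7z^2)+\log(1-z)\geq0.43z-1.11z\geq-0.56\tau^2.
\]
Finally, $\arg\Gamma(1+i\tau)=-\gamma\tau+\sum_{k\geq1}\big(\frac\tau k-\arctan\frac\tau k\big)$, and every term of the sum is non-negative. Hence
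\[
 \arg K(\tau_0)\geq\tau_0-\arctan\tau_0-\frac{e^{-\gamma}\tau_0^3}{0.8105}\geq0.032-0.077.\qedhere
\]
\end{proof}

\section{The symbol of the change of coordinates map}\label{symb}

The letter $\ell$ always denotes a prime. Let $\mc{X}$ be the set of completely multiplicative functions $\chi:\mb{N}\longrightarrow\mb{C}$ with $\chi(1)=1$ and $|\chi|\leq1$. Let $\mc{X}_0\subset\mc{X}$ consist of those $\chi$ such that $|\chi(\ell)|<1$ for all $\ell$, and $\chi(\ell)=0$ for all but finitely many $\ell$. Note that $\sum|\chi(n)|<\infty$ for $\chi\in\mc{X}_0$. The \emph{symbol} of $A$ is
\[
 D(\chi)=\sum_{n\text{ odd}}\frac{w_n\chi(n)}n=\frac\pi{2\sqrt2}\sum_{n=1}^\infty a_n\chi(n),\qquad\chi\in\mc{X}.
\]
The next lemma is a form of Beurling's necessary condition for completeness \cite[\S1.3]{Nik}.

\begin{lem}\label{beurling}
If $D(\chi)=0$ for some $\chi\in\mc{X}_0$, then $\overline{\on{Span}\mc{S}}$ has infinite codimension in $L^r$.
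\end{lem}
\begin{proof}
The functions $g_k=\sum_{n\text{ odd}}\chi(n)e_{2^kn}$, $k\geq0$, are continuous, non-zero and mutually orthogonal. If $m=2^kn$ with $n$ odd, then $\int_0^1g_ks_m=\chi(n)\sum_ja_j\chi(j)=0$. For all other $m$, the functions $g_k$ and $s_m$ have no frequency in common.
\end{proof}

For $r=2$, the equivalence of (2) and (3) in the next theorem is essentially the Riesz basis criterion of \cite{HLS}. The additional point is that $\mc{S}$ cannot be even a conditional basis unless $A$ is invertible. The commutator estimate in the proof is a device familiar from Wiener-type lemmas, such as that of Sj\"ostrand \cite{Sj}.

\begin{thm}\label{equiv}
For all $p,q>1$ the following are equivalent.
\begin{enumerate}
\item $\mc{S}$ is a Schauder basis of $L^r$ for some $r$.
\item $D(\chi)\neq0$ for all $\chi\in\mc{X}$.
\item $A$ is invertible on $L^r$ for every $r$.
\end{enumerate}
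In that case $\mc{S}$ is a Schauder basis of every $L^r$ and a Riesz basis of $L^2$.
\end{thm}
\begin{proof}
The summable sequences form a Banach algebra under Dirichlet convolution. Its characters are the maps $b\mapsto\sum b_n\chi(n)$ with $\chi\in\mc{X}$; compare \cite{HW}. So if (2) holds, $(a_j)$ has a summable inverse $(b_j)$, and $\sum b_jM_j$ is the inverse of $A$. This gives (3). Since $\{e_n\}$ is a basis of $L^r$, (3) implies (1) and the last assertion.

Assume (1). Below, $C$ denotes constants which depend only on $p$, $q$ and $r$. For $k\geq0$ let $\Delta_k$ be the Fourier projection onto $\on{Span}\{e_n:2^k\leq n<2^{k+1}\}$, and put $\|g\|_*=\sup_k\|\Delta_kg\|_r$. The theorems of M.~Riesz and of Littlewood and Paley \cite[Chapters VII and XV]{Zyg} give
\begin{equation}\label{LP}
 C^{-1}\|g\|_*\leq\|g\|_r\leq C\Big(\sum_k\|\Delta_kg\|_r^\rho\Big)^{1/\rho},\qquad\rho=\min\{r,2\}>1.
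\end{equation}
Let $f$ be a sine polynomial. The partial sum projections of the basis $\mc{S}$ are uniformly bounded, so $\|A\Delta_kf\|_r\leq C\|Af\|_r$. As $\Delta_kA\Delta_k=a_1\Delta_k$, we obtain
\begin{equation}\label{weak}
 \|f\|_*\leq C\|Af\|_r.
\end{equation}

We now replace the norm on the right of \eqref{weak} by $\|\cdot\|_*$. The operator $\Delta_kM_j\Delta_l$ vanishes unless $l\leq k$ and $j>2^{k-l-1}$. Since $a_j=O(j^{-2})$, we get $\|\Delta_kA\Delta_l\|\leq C2^{l-k}$ for $l\leq k$. Choose $k_0$ with $\|\Delta_{k_0}f\|_r=\|f\|_*$. For $0<\varepsilon\leq\frac12$ put $\varphi_k=e^{-\varepsilon|k-k_0|}$ and $\tilde f=\sum\varphi_k\Delta_kf$. Then
\[
 \Delta_kA\tilde f=\varphi_k\Delta_kAf+\sum_{l\leq k}(\varphi_l-\varphi_k)\Delta_kA\Delta_lf,
 \qquad|\varphi_l-\varphi_k|\leq\varphi_k\big(e^{\varepsilon(k-l)}-1\big).
\]
Hence $\|\Delta_kA\tilde f\|_r\leq\varphi_k(\|Af\|_*+C\varepsilon\|f\|_*)$. Applying \eqref{weak} to $\tilde f$, and then \eqref{LP}, gives
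\[
 \|f\|_*=\|\tilde f\|_*\leq C\varepsilon^{-1/\rho}\big(\|Af\|_*+\varepsilon\|f\|_*\big).
\]
Since $\rho>1$, a small fixed $\varepsilon$ yields $\|f\|_*\leq C\|Af\|_*$.

Let $\chi\in\mc{X}_0$. The functional $\Psi(g)=\sum_n\chi(n)\int_0^1ge_n$ has finite non-zero norm $\|\Psi\|$ on $(L^r,\|\cdot\|_*)$, and
\[
 |\Psi(Af)|=\tfrac{2\sqrt2}\pi|D(\chi)|\,|\Psi(f)|\leq C|D(\chi)|\,\|\Psi\|\,\|Af\|_*.
\]
The functions $Af$ are dense in that space, by (1) and \eqref{LP}. So $|D(\chi)|\geq1/C$. Every element of $\mc{X}$ is a pointwise limit of elements of $\mc{X}_0$, and (2) follows by dominated convergence.
\end{proof}

\section{Loss of completeness}\label{loss}

Our aim in this section is to find a zero of $D$ when $\varpi$ is large. We start with the sum that corresponds to a single value of $v$ in \eqref{wn}. Write $\lambda(s)=(1-2^{-s})\zeta(s)$.

\begin{lem}\label{onepoint}
For $0<\tau\leq\tau_0$ and $\theta>0$,
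\begin{equation}\label{U}
 \sum_{m\text{ odd}}\frac{m^{i\tau}}m\,\frac{\sin m\theta}{m\theta}
 =\lambda(1-i\tau)+\frac{\kappa(\tau)}{2i\tau}\theta^{-i\tau}+E(\theta),
 \qquad|E(\theta)|\leq\Big(\frac\theta\pi\Big)^{2/3}.
\end{equation}
\end{lem}
\begin{proof}
For $0<\theta<2\pi$ and $s=2-i\tau$, Lindel\"of's expansion of the polylogarithm \cite[25.12.12]{DLMF} gives
\[
 \sum_{m=1}^\infty\frac{\sin m\theta}{m^s}=\Gamma(1-s)\cos\Big(\frac{\pi s}2\Big)\theta^{s-1}
 +\sum_{k=0}^\infty\frac{(-1)^k\zeta(s-2k-1)}{(2k+1)!}\theta^{2k+1}.
\]
Subtract $2^{-s}$ times the same identity at $2\theta$, and divide by $\theta$. For $0<\theta<\pi$ this shows that
\[
 E(\theta)=\sum_{k=1}^\infty\frac{(-1)^k\lambda(1-2k-i\tau)}{(2k+1)!}\theta^{2k}.
\]
By the functional equation of $\zeta$, with $z=2k+i\tau$,
\[
 \pi^{2k}|\lambda(1-z)|=\cosh\Big(\frac{\pi\tau}2\Big)\big|\Gamma(z)(1-2^{1-z})\zeta(z)\big|
 \leq\cosh\Big(\frac\pi4\Big)(2k-1)!\,\zeta(2k).
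\]
Also $\sum_{k\geq1}\frac{\zeta(2k)}{2k(2k+1)}\leq\frac{\zeta(2)}6+\zeta(4)(\frac56-\log2)<0.426$. Hence $|E(\theta)|\leq0.57(\theta/\pi)^2$ for $\theta<\pi$, and by continuity for $\theta=\pi$.

Now let $\theta>\pi$. The left side of \eqref{U} has modulus at most $\pi^2/(8\theta)\leq\pi/8$, and it vanishes at $\pi$. So the sum of the two main terms equals $-E(\pi)$ at $\pi$. By Lemma~\ref{mellin}, its derivative has modulus at most $1/(2\theta)$. Therefore
\[
 |E(\theta)|\leq\frac\pi8+0.57+\frac12\log\frac\theta\pi\leq1+\frac23\log\frac\theta\pi\leq\Big(\frac\theta\pi\Big)^{2/3}.\qedhere
\]
\end{proof}

Let $\mc{P}=\{3,5,7,11,13\}$. For $|\omega|\leq1$ define $\chi_{\tau,\omega}\in\mc{X}$ by
\[
 \chi_{\tau,\omega}(\ell)=\omega\ell^{i\tau}\quad(\ell\in\mc{P}),\qquad
 \chi_{\tau,\omega}(\ell)=\ell^{i\tau}\quad(\ell\notin\mc{P}).
\]
We take $\omega=te^{i\pi/4}$, with $(\tau,t)$ in the rectangle $\mathsf{Q}=[0,\tau_0]\times[-\frac14,1]$. Let $Z(\tau)=-i\tau\zeta(1-i\tau)$, with $Z(0)=1$, and set
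\[
 R(\tau,t)=\frac{N^{i\tau}K(\tau)}{(2-2^{i\tau})Z(\tau)}\prod_{\ell\in\mc{P}}R_\ell(\tau,t),\qquad
 R_\ell(\tau,t)=\frac{\ell-1}{\ell-\ell^{i\tau}}\cdot\frac{\ell-\omega\ell^{i\tau}}{\ell-\omega}.
\]
The function $R$ is continuous and zero-free on $\mathsf{Q}$, and $R(0,t)=1$.

\begin{lem}\label{reduction}
Let $\varpi\geq2\cdot10^5$. There is a continuous function $\delta$ on $\mathsf{Q}$, with $|\delta(\tau,t)|\leq0.09\tau$, such that for $\tau>0$
\[
 D(\chi_{\tau,\omega})=0\quad\iff\quad R(\tau,t)\big(1+\delta(\tau,t)\big)=1.
\]
\end{lem}
\begin{proof}
Define $h(k)$ by
\[
 H(s)=\sum_{k=1}^\infty\frac{h(k)}{k^s}=\prod_{\ell\in\mc{P}}\frac{\ell^s-1}{\ell^s-\omega},\qquad\on{Re}s>0.
\]
Then $\chi_{\tau,\omega}(n)=n^{i\tau}\sum_{k|n}h(k)$. Write $n=km$ in the series for $D$, insert \eqref{wn}, and apply \eqref{U} with $\theta=kv/N$. All sums converge absolutely, and we find
\begin{equation}\label{twoterms}
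 D(\chi_{\tau,\omega})=\lambda(1-i\tau)H(1-i\tau)+\frac{N^{i\tau}K(\tau)H(1)}{2i\tau}+\mc{E},
\end{equation}
where
\[
 |\mc{E}|\leq\sum_k\frac{|h(k)|}k\int v\Big(\frac{kv}\varpi\Big)^{2/3}\ud\nu
 \leq\frac{\Gamma(8/3)}{\varpi^{2/3}}\prod_{\ell\in\mc{P}}\Big(1+\frac{|1-\omega|}{\ell^{1/3}-|\omega|}\Big).
\]
For $0\leq t\leq1$ we have $|1-\omega|\leq1-t+0.7654t$, and a quotient of positive affine functions is monotone. Thus, on $\mathsf{Q}$,
\[
 \frac{|1-\omega|}{\ell^{1/3}-|\omega|}\leq\max\Big\{\frac{0.7654}{\ell^{1/3}-1},\,\frac{1.25}{\ell^{1/3}-0.25}\Big\}.
\]
For $\ell=3,5,7,11,13$ this is at most $1.74$, $1.08$, $0.84$, $0.64$, $0.60$ respectively. Hence $|\mc{E}|\leq1.505\cdot27.6/3419<0.0122$. Moreover, $|K|\geq0.878$ by Lemma~\ref{mellin}, and $|H(1)|\geq\prod_{\mc{P}}\frac{\ell-1}{\ell+1/4}>0.312$. So
\[
 \delta=\frac{2i\tau\mc{E}}{N^{i\tau}K(\tau)H(1)}
\]
satisfies $|\delta|\leq0.09\tau$. It is continuous for $\tau>0$ by \eqref{twoterms}, and it extends by $0$ to $\tau=0$. Since $-2i\tau\lambda(1-i\tau)=(2-2^{i\tau})Z(\tau)$, the identity \eqref{twoterms} becomes
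\[
 2i\tau D(\chi_{\tau,\omega})=N^{i\tau}K(\tau)H(1)\big(1+\delta-R^{-1}\big).\qedhere
\]
\end{proof}

We next examine $R$ on the boundary of $\mathsf{Q}$. The decisive bound is the first one: the rotation by $\pi/4$ increases $\log|R|$ by an amount of order $\tau$, whereas the other factors decrease it only by $O(\tau^2)$.

\begin{lem}\label{sides}
Let $\varpi\geq2\cdot10^5$. For $0\leq\tau\leq\tau_0$ and $-\frac14\leq t\leq1$,
\begin{enumerate}
\item $\log|R(\tau,1)|\geq0.1\tau$,
\item $\log|R(\tau,-\frac14)|\leq-0.1\tau$,
\item $\arg R(\tau_0,t)\geq6.35$.
\end{enumerate}
\end{lem}
\begin{proof}
The Euler--Maclaurin formula gives
\[
 \zeta(s)=\frac1{s-1}+\frac12+\frac s{12}-\frac{s(s+1)(s+2)(s+3)}{24}\int_1^\infty\frac{\{x\}^2(1-\{x\})^2}{x^{s+4}}\ud x.
\]
Letting $s\to1$ shows that the integral equals $\frac7{12}-\gamma<0.0062$ at $s=1$. So for $s=1-i\tau$ the last term has modulus less than $\frac{28}{24}\cdot0.0062<0.008$. Multiplying by $-i\tau$, we get
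\begin{equation}\label{Z}
 Z(\tau)=\Big(1-\frac{i\tau}3\Big)\Big(1-\frac{i\tau}4\Big)e^{\eta(\tau)},\qquad|\eta(\tau)|\leq0.01\tau.
\end{equation}
Write $\theta_\ell=\tau\log\ell$. For $\ell\in\mc{P}$ we have $\frac\pi4+\theta_\ell<2.02<\frac{3\pi}4$.

\subsubsection*{Bound (1)}
Let $f_\ell(x)=\log|\ell-e^{ix}|$ and $c_\ell=\frac{\ell^2+1}{2\ell}$. Then
\[
 \log|R_\ell(\tau,1)|=f_\ell(\tfrac\pi4+\theta_\ell)-f_\ell(\tfrac\pi4)-f_\ell(\theta_\ell)+f_\ell(0),\qquad
 f_\ell''(x)=\frac{c_\ell\cos x-1}{2(c_\ell-\cos x)^2}.
\]
The derivative of $f_\ell''$ with respect to $\cos x$ has the sign of $c_\ell(c_\ell+\cos x)-2$. This is positive for $\ell\geq3$ and $0\leq x\leq2.02$, because $c_\ell\geq\frac53$ and $\cos x>-0.44$. So $f_\ell''$ decreases on $[0,2.02]$, and $\log|R_\ell(\tau,1)|$ is concave in $\tau$. Also $f_2''>0$ on $[0,\frac13]$, an interval which contains $\theta_2$. Hence
\[
 \sum_{\ell\in\mc{P}}\log|R_\ell(\tau,1)|-\log|2-2^{i\tau}|
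\]
is concave on $[0,\tau_0]$. It vanishes at $0$. By Appendix~\ref{table}, it exceeds $0.3024-0.0992$ at $\tau_0$. It is therefore at least $0.423\tau$. By \eqref{Z} and Lemma~\ref{mellin},
\[
 \log|Z|\leq\tfrac{25}{288}\tau^2+0.01\tau\leq0.052\tau\qquad\text{and}\qquad\log|K|\geq-0.269\tau.
\]
These three estimates give (1).

\subsubsection*{Bound (2)}
Let $\rho=\frac1{4\ell}\leq\frac1{12}$. For $\frac\pi4\leq x\leq\frac{3\pi}4$,
\[
 \frac{\mathrm{d}}{\mathrm{d}x}\log|1+\rho e^{ix}|=-\frac{\rho\sin x}{|1+\rho e^{ix}|^2}\leq-\frac{0.15}\ell.
\]
Since $|\ell-\ell^{i\tau}|\geq\ell-1$ for every prime, and $|K|\leq1$, we obtain
\[
 \log|R(\tau,-\tfrac14)|\leq0.01\tau-0.15\tau\sum_{\ell\in\mc{P}}\frac{\log\ell}\ell\leq-0.19\tau.
\]

\subsubsection*{Bound (3)}
Let $\tau=\tau_0$, $\rho=|t|/\ell\leq\frac13$ and $\psi_\ell=\arg\frac{\ell-\omega\ell^{i\tau}}{\ell-\omega}$. If $t\leq0$, then $\psi_\ell\geq0$, because $\arg(1+\rho e^{ix})=\arctan\frac{\rho\sin x}{1+\rho\cos x}$ attains its minimum over $[\frac\pi4,\frac{3\pi}4]$ at $\frac\pi4$. If $t>0$, then
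\begin{align*}
 \psi_\ell&\geq-\arcsin\rho+\sum_{k=1}^\infty\frac{\rho^k}k\sin\frac{k\pi}4\\
 &\geq-0.293\rho+\frac{\rho^2}2+0.069\rho^3-\frac{0.275\rho^5}{1-\rho}\geq-\Big(0.293\rho-\frac{\rho^2}2\Big).
\end{align*}
For $\ell=3,5,7,11,13$, the maximum of the last bracket over $0\leq\rho\leq1/\ell$ is at most $0.0430$, $0.0386$, $0.0317$, $0.0226$, $0.0196$ respectively. So $\sum_{\mc{P}}\psi_\ell\geq-0.156$ in both cases.

For the remaining factors we use $\log N>11.061$, Lemma~\ref{mellin}, \eqref{Z} and Appendix~\ref{table}:
\begin{gather*}
 \tau_0\log N\geq5.309,\qquad\arg K\geq-0.045,\qquad-\arg Z\geq0.273,\\
 -\arg(2-2^{i\tau_0})\geq0.300,\qquad-\sum_{\ell\in\mc{P}}\arg(\ell-\ell^{i\tau_0})\geq0.677.
\end{gather*}
The six lower bounds add up to $6.358$.
\end{proof}

\begin{thm}\label{incomplete}
Let $p,q>1$ be such that $\pi_{p,q}\geq2\cdot10^5$. Then $\overline{\on{Span}\mc{S}}$ has infinite codimension in every $L^r$. In particular, no ordering of $\mc{S}$ is a basis.
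\end{thm}
\begin{proof}
Let $G=\log R+\log(1+\delta)-2\pi i$. This function is continuous on $\mathsf{Q}$, and $|\log(1+\delta)|\leq0.095\tau$ by Lemma~\ref{reduction}. By Lemma~\ref{sides},
\begin{align*}
 \on{Re}G(\tau,-\tfrac14)&\leq-0.005\tau,&\on{Re}G(\tau,1)&\geq0.005\tau,\\
 \on{Im}G(0,t)&=-2\pi,&\on{Im}G(\tau_0,t)&\geq6.30-2\pi>0.
\end{align*}
By the Poincar\'e--Miranda theorem, these signs on the four sides force $G$ to vanish at some $(\tau,t)\in\mathsf{Q}$. The same inequalities show that $\tau>0$ and $t<1$. Fix this $\tau$.

The function $g(\omega)=D(\chi_{\tau,\omega})$ is continuous for $|\omega|\leq1$ and holomorphic for $|\omega|<1$. By Lemma~\ref{reduction}, it vanishes at the interior point $te^{i\pi/4}$ but not at $e^{i\pi/4}$. For $k\in\mb{N}$ define $g_k$ in the same way, except that the value of the character at $\ell\notin\mc{P}$ is changed to $(1-\frac1k)\ell^{i\tau}$ if $\ell\leq k$, and to $0$ if $\ell>k$. By dominated convergence, $g_k\to g$ uniformly on the disc. By Hurwitz's theorem, $g_k$ has a zero with $|\omega|<1$ for large $k$. The corresponding character lies in $\mc{X}_0$, so Lemma~\ref{beurling} applies.
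\end{proof}

\section{Invertibility for general indices}\label{inv}

We now bound the symbol from below. When $N$ is large, the first few $w_n$ are close to $1$. Multiplication by $1-\chi(\ell)/\ell$ then nearly cancels the leading terms indexed by multiples of $\ell$. For completely multiplicative coefficients the analogous cancellation is exact and classical; see \cite[\S1.6(C)]{Nik}.

Let $\mb{N}_\ell$ be the set of positive integers with no prime factor smaller than $\ell$. For a real sequence $(u_n)$ with $\sum|u_n|/n<\infty$, put
\[
 D_\ell(\chi)=\sum_{n\in\mb{N}_\ell}\frac{u_n\chi(n)}n\qquad\text{and}\qquad
 V_\ell=\sum_{m\in\mb{N}_\ell}\frac{|u_{\ell m}-u_m|}{\ell m}.
\]

\begin{lem}\label{sieve}
For all $\chi\in\mc{X}$,
\begin{align}
 \tfrac85|D_3(\chi)|&\geq u_1-\sum_{1<n\in\mb{N}_7}\frac{|u_n|}n-V_5-\tfrac65V_3,\label{sieve2}\\
 \tfrac{64}{35}|D_3(\chi)|&\geq u_1-\sum_{1<n\in\mb{N}_{11}}\frac{|u_n|}n-V_7-\tfrac87V_5-\tfrac{48}{35}V_3.\label{sieve3}
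\end{align}
\end{lem}
\begin{proof}
Let $\ell^+$ be the prime following $\ell$. Then
\[
 \Big(1-\frac{\chi(\ell)}\ell\Big)D_\ell(\chi)=D_{\ell^+}(\chi)+\sum_{m\in\mb{N}_\ell}\chi(\ell m)\frac{u_{\ell m}-u_m}{\ell m}.
\]
Hence $(1+\frac1\ell)|D_\ell|\geq|D_{\ell^+}|-V_\ell$. Apply this successively with $\ell=3,5$, or with $\ell=3,5,7$.
\end{proof}

\begin{thm}\label{general}
Let $p,q>1$ be such that $\pi_{p,q}\leq52$. Then $\mc{S}$ is a Schauder basis of every $L^r$.
\end{thm}
\begin{proof}
By Theorem~\ref{equiv}, it suffices to show that $D$ has no zeros. Lemma~\ref{basic} gives
\[
 |D|\geq w_1-\Big(\frac{\pi^2}8-1\Big)N\geq\max\Big\{\frac2\pi,\,1-\frac1{N^2}\Big\}-0.234N,
\]
which is positive for $N\leq4$. So we may assume $12\leq\varpi\leq52$. We apply \eqref{sieve2} with $u_n=w_n$, so that $D_3=D$.

Every term will be bounded by means of the quantities
\[
 T_k=N\int\sum_{n\text{ odd}}\frac{\sin^2(knv/N)}{n^2}\ud\nu(v).
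\]
Recall that $\sum_{n\text{ odd}}n^{-2}\sin^2nx=\frac\pi4\on{dist}(x,\pi\mb{Z})$. For $x\geq0$ this distance lies between $x-2(x-\frac\pi2)_+$ and $x$. Hence, by Lemma~\ref{basic},
\[
 \frac{\pi k}4\big(1-2e^{-\varpi/(2k)}\big)\leq T_k\leq\frac{\pi k}4.
\]

\subsubsection*{The terms $V_3$ and $V_5$}
Let $s=\sin x$. From $|s|^3\leq\frac13s^2+\frac34s^4$ we get
\begin{align*}
 \tfrac14|\sin3x-3\sin x|=|s|^3&\leq\tfrac{13}{12}\sin^2x-\tfrac3{16}\sin^22x,\\
 |\sin5x-5\sin x|=|s|^3(20-16s^2)&\leq\tfrac{61}{12}\sin^2x+\tfrac{25}{12}\sin^22x-\tfrac34\sin^23x.
\end{align*}
Together with \eqref{wn}, these give
\begin{align*}
 \tfrac65V_3&\leq\tfrac8{15}\big(\tfrac{13}{12}T_1-\tfrac3{16}T_2\big)\leq\tfrac{17\pi}{180}+\tfrac\pi{10}e^{-\varpi/4},\\
 V_5&\leq\tfrac1{25}\big[\tfrac{61}{12}(T_1-\tfrac19T_3)+\tfrac{25}{12}(T_2-\tfrac19T_6)-\tfrac34(T_3-\tfrac19T_9)\big]\\
 &\leq\tfrac{7\pi}{150}+\tfrac{71\pi}{900}e^{-\varpi/6}+\tfrac\pi{36}e^{-\varpi/12}.
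\end{align*}

\subsubsection*{The sum over $\mb{N}_7$}
By \eqref{wn} and the Cauchy--Schwarz inequality,
\[
 \sum_{n\in\mb{N}_7}w_n^2\leq N\Big(T_1-\frac{T_3}9-\frac{T_5}{25}+\frac{T_{15}}{225}\Big)
 \leq\varpi\Big(\frac2{15}+\frac{e^{-\varpi/6}}6+\frac{e^{-\varpi/10}}{10}\Big).
\]
For $n\geq11$ we use $\frac{|w_n|}n\leq\frac6{n^2}+\frac{w_n^2}{24}$. Since $|w_7|\leq1$, we also have $\frac{|w_7|}7\leq\frac17-\frac1{24}+\frac{w_7^2}{24}$. As $\sum_{\mb{N}_7}n^{-2}=\frac{8\pi^2}{75}$, it follows that
\[
 \sum_{1<n\in\mb{N}_7}\frac{|w_n|}n\leq0.2953+\frac\varpi{180}-\frac{w_1^2}{24}+\frac{\varpi e^{-\varpi/6}}{144}+\frac{\varpi e^{-\varpi/10}}{240}.
\]

\subsubsection*{Conclusion}
We have $\varpi^je^{-\varpi/c}\leq(jc/e)^j$. So the five exponential terms in the final bounds above add up to at most
\[
 (2.73+4.84+6.81+2.02+5.61)\,\varpi^{-2}.
\]
Also $w_1+\frac1{24}w_1^2\geq\frac{25}{24}-\frac{13}{12}N^{-2}\geq\frac{25}{24}-10.7\varpi^{-2}$. Substituting in \eqref{sieve2},
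\[
 \tfrac85|D|\geq0.3029-\frac\varpi{180}-\frac{33}{\varpi^2}.
\]
The right side is concave in $\varpi$. It exceeds $0.007$ at $\varpi=12$ and $0.001$ at $\varpi=52$.
\end{proof}

\section{The case of equal indices}\label{equal}

For $p=q$ we have $p'/q=1/(p-1)$, so Lemma~\ref{basic} and Theorem~\ref{general} cover all $p\geq1.04$. In this section we assume $1.01\leq p=q\leq1.04$. We compare $w_n$ with an explicit decreasing sequence, for which \eqref{sieve3} can be evaluated. Set
\[
 \alpha=\frac1{p'}\in\Big[\frac1{101},\frac1{26}\Big],\qquad\beta=\frac{2+\alpha}{2-\alpha},\qquad
 \Lambda=\beta N,\qquad u_n=\frac{\Lambda^2}{\Lambda^2+n^2}.
\]
Since $\pi_{p,p}=\frac{2\pi}{p\sin(\pi/p)}$, we have $\alpha\Lambda=\frac2\pi\big(1-\frac{\alpha^2}{2-\alpha}\big)\frac{\pi\alpha}{\sin\pi\alpha}$. Hence
\begin{equation}\label{Lam}
 0.636<\alpha\Lambda<0.6385\qquad\text{and}\qquad16<\Lambda<64.5.
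\end{equation}

\begin{lem}\label{compare}
We have $\sum_{n\text{ odd}}|w_n-u_n|/n\leq0.56\,\alpha$.
\end{lem}
\begin{proof}
On $[0,\frac\pi2]$ let
\[
 g(\xi)=1-S(N\xi),\qquad g_0(\xi)=\frac{\cosh\Lambda(\frac\pi2-\xi)}{\cosh\frac{\pi\Lambda}2},\qquad
 Q(f)=\int_0^{\pi/2}(f'^2+\Lambda^2f^2).
\]
For odd $n$ we have $\int_0^{\pi/2}g_0\sin n\xi\ud\xi=\frac n{n^2+\Lambda^2}$. So, by \eqref{wn},
\[
 d_n:=\frac{w_n-u_n}n=\int_0^{\pi/2}(g_0-g)\sin n\xi\ud\xi.
\]
As $g(0)=g_0(0)$, Parseval's identity gives $\sum_{n\text{ odd}}(n^2+\Lambda^2)d_n^2=\frac\pi4Q(g-g_0)$. Moreover $\sum_{n\text{ odd}}(n^2+\Lambda^2)^{-1}=\frac\pi{4\Lambda}\tanh\frac{\pi\Lambda}2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 \sum_{n\text{ odd}}|d_n|\leq\frac\pi4\Big(\frac{Q(g-g_0)}\Lambda\Big)^{1/2}.
\end{equation}

Since $g_0''=\Lambda^2g_0$ and $g_0'(\frac\pi2)=0$, the functions $g_0$ and $g-g_0$ are orthogonal for $Q$. Thus $Q(g-g_0)=Q(g)-\Lambda\tanh\frac{\pi\Lambda}2$. Taking $y=g(\xi)$ as the variable of integration,
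\[
 \frac{Q(g)}\Lambda=1+\int_0^1y\,\phi\Big(\frac{(1-(1-y)^p)^{1/p}}{\beta y}\Big)\ud y,\qquad\phi(z)=z+\frac1z-2.
\]
Now $y\leq1-(1-y)^p\leq py$ and $p^{1/p}\leq e^\alpha\leq\beta$. So $\phi$ is evaluated at a point between $y^{-\alpha}/\beta$ and $y^{-\alpha}$. As $\phi$ is convex and non-negative, the integral is at most
\[
 \int_0^1y\big[\phi(y^{-\alpha}/\beta)+\phi(y^{-\alpha})\big]\ud y=\frac{2\alpha^2}{4-\alpha^2}.
\]
Hence $Q(g-g_0)/\Lambda\leq\frac{2\alpha^2}{4-\alpha^2}+2e^{-\pi\Lambda}\leq0.501\alpha^2$, and \eqref{CS} gives the claim.
\end{proof}

\begin{lem}\label{harmonic}
For $x>0$ define $\epsilon(x)$ by
\[
 \sum_{n\text{ odd}}\frac{x^2}{n(x^2+n^2)}=\frac{\log(2x)+\gamma}2+\epsilon(x).
\]
Then $-\frac9{32x^2}\leq\epsilon(x)\leq\frac1{32x^2}$. If $x\leq0.6143$, then also $\epsilon(x)\geq-0.12$.
\end{lem}
\begin{proof}
Let $f(y)=y/(1+y^2)$, so that the $n$th summand is $\frac1n-\frac1xf(\frac nx)$. Let $k(y)=\frac12\on{dist}(y,\frac2x\mb{Z})^2$. For $j\in\mb{N}$, the midpoint rule with integral remainder reads
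\[
 \frac2x\sum_{\substack{n<2j\\n\text{ odd}}}f\Big(\frac nx\Big)=\int_0^{2j/x}(f-kf'').
\]
Over the same indices, $\sum\frac1n=\frac12(\log4j+\gamma)+o(1)$. Letting $j\to\infty$ gives $\epsilon(x)=\frac12\int_0^\infty kf''$. Now $0\leq k\leq\frac1{2x^2}$, while $f'$ decreases from $1$ to $-\frac18$ and then increases to $0$. This proves the first assertion.

Keeping only the term $n=1$ gives $\epsilon(x)\geq\frac{x^2}{1+x^2}-\frac12(\log2x+\gamma)$. This expression is decreasing in $x$ and exceeds $-0.118$ at $x=0.6143$.
\end{proof}

\begin{thm}\label{diagonal}
If $p=q\geq1.01$, then $\mc{S}$ is a Schauder basis of every $L^r$.
\end{thm}
\begin{proof}
As noted above, we may assume $p\leq1.04$. Put
\[
 \Sigma_d=\sum_{n\text{ odd}}\frac{u_{dn}}n=\frac{\log(2\Lambda/d)+\gamma}2+\epsilon\Big(\frac\Lambda d\Big).
\]
The sequence $(u_n)$ is positive and decreasing. So inclusion and exclusion gives, with $\mu$ the M\"obius function,
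\begin{gather*}
 \sum_{n\in\mb{N}_{11}}\frac{u_n}n=\sum_{d|105}\frac{\mu(d)}d\Sigma_d,\qquad V_3=\frac{\Sigma_1-\Sigma_3}3,\\
 V_5=\sum_{d|3}\mu(d)\frac{\Sigma_d-\Sigma_{5d}}{5d},\qquad V_7=\sum_{d|15}\mu(d)\frac{\Sigma_d-\Sigma_{7d}}{7d}.
\end{gather*}
Thus the right side of \eqref{sieve3} equals $2u_1-W$, where
\[
 105W=192\Sigma_1-96\Sigma_3-48\Sigma_5-30\Sigma_7+16\Sigma_{15}+10\Sigma_{21}+6\Sigma_{35}-2\Sigma_{105}.
\]
We use the first assertion of Lemma~\ref{harmonic} for $d<105$. For $d=105$ we use the second, as \eqref{Lam} allows. This gives
\[
 105W\leq24(\log2\Lambda+\gamma)+36\log3+14\log5+8\log7+\frac{15552+9\cdot3534}{32\Lambda^2}+0.24,
\]
and so $W\leq\frac8{35}\log\Lambda+1.0322+14.1\Lambda^{-2}$.

We have $u_1\geq1-\Lambda^{-2}$. By Lemma~\ref{compare} and \eqref{Lam}, $\frac{64}{35}|D-D_3|\leq1.024\alpha\leq0.655/\Lambda$. Therefore, for all $\chi\in\mc{X}$,
\[
 \tfrac{64}{35}|D(\chi)|\geq0.9678-\frac8{35}\log\Lambda-\frac{0.655}\Lambda-\frac{16.1}{\Lambda^2}.
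\]
The right side is decreasing for $\Lambda\geq16$. At $\Lambda=64.5$ it exceeds
\[
 0.9678-0.9524-0.0102-0.0039>0.
\]
Theorem~\ref{equiv} completes the proof.
\end{proof}

\section{The thresholds for basisness}\label{thre}

Combining Lemma~\ref{basic}(1) with Theorems~\ref{equiv}, \ref{incomplete}, \ref{general} and \ref{diagonal} gives the statements announced in the introduction.

\begin{cor}
Let $p,q>1$ and $1<r<\infty$.
\begin{enumerate}
\item If $p'/q\leq25$, then $\mc{S}$ is a Schauder basis of $L^r$ and a Riesz basis of $L^2$. If $p'/q\geq10^5$, then $\mc{S}$ is not complete in $L^r$.
\item The Dirichlet eigenfunctions of the $p$-Laplacian on $(0,1)$ are a Schauder basis of $L^r$ for $p\geq1.01$. They are not complete in $L^r$ for $1<p\leq1.00001$.
\end{enumerate}
\end{cor}

In particular, for every fixed $q$, completeness fails for all $p$ close enough to $1$. For $p\geq\frac{25}{24}$, basisness holds for every $q>1$.

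Let $p_*$ be the supremum of those $p=q$ for which $\mc{S}$ is not a basis of $L^r$. By Theorem~\ref{equiv} it does not depend on $r$, and we have shown that
\[
 1+10^{-5}\leq p_*\leq1+10^{-2}.
\]
We do not expect either bound to be sharp. The value of $p_*$ remains open, and so does the question of whether basisness fails on the whole of $(1,p_*)$.

\appendix

\section{Numerical values}\label{table}

The proof of Lemma~\ref{sides} uses the following values, rounded to four decimal places. Here $\theta_\ell=0.48\log\ell$.
\[
\begin{array}{c|ccrcc}
\ell&\theta_\ell&\cos\theta_\ell&\cos(\theta_\ell+\frac\pi4)&-\arg(\ell-e^{i\theta_\ell})&\log|R_\ell(\tau_0,1)|\\ \hline
2&0.3327&0.9452& &0.3003& \\
3&0.5273&0.8642&0.2552&0.2314&0.1002\\
5&0.7725&0.7161&0.0129&0.1615&0.0746\\
7&0.9340&0.5946&-0.1481&0.1249&0.0574\\
11&1.1510&0.4076&-0.3575&0.0860&0.0382\\
13&1.2312&0.3331&-0.4312&0.0743&0.0323
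\end{array}
\]
The last two columns come from $-\arg(\ell-e^{i\theta})=\arctan\frac{\sin\theta}{\ell-\cos\theta}$ and
\[
 |R_\ell(\tau_0,1)|^2=\frac{(\ell-1)^2\big(\ell^2+1-2\ell\cos(\theta_\ell+\frac\pi4)\big)}{(\ell^2+1-\sqrt2\,\ell)(\ell^2+1-2\ell\cos\theta_\ell)}.
\]
In addition, $\log|2-2^{i\tau_0}|=\frac12\log(5-4\cos\theta_2)<0.0992$.

\end{document}
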